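\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\shift}{Shift}

\begin{document}

\title{The degree Hilton--Milner Theorem for all $n>2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a nontrivial intersecting family of $k$-subsets of $[n]$,
where $n>2k$, at most $2k$ points have degree greater than the minimum degree
of the Hilton--Milner family. This strengthens the Hilton--Milner Theorem, and
answers questions of Frankl, Han, Huang and Zhao and of Kupavskii. For
$k\geq4$ we also find the sharp bound for families not contained in a
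Hilton--Milner family.
\end{abstract}

\maketitle

A family of sets is \emph{intersecting} if any two of its members meet, and
\emph{nontrivial} if no point lies in all of its members. Hilton and Milner
determined how large a uniform family with both properties can be.

\begin{thm}[Hilton and Milner 1967 \cite{HM}]\label{thm:HM}
Let $2\leq k\leq n/2$. A nontrivial intersecting family of $k$-subsets of $[n]$
has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.
\end{thm}

Bulavka and Woodroofe \cite{BW} prove this by an induction whose step bounds
the degree of the last point in a shifted family. We will show that the same
degree bound holds without any shifting hypothesis, and at all but $2k$ of the
points. The \emph{degree} $\deg_{\F}(x)$ is the number of members of $\F$ that
contain $x$. List the degrees as $d_1(\F)\geq\dots\geq d_n(\F)=\delta(\F)$.

\begin{thm}\label{thm:Main}
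Let $2\leq k<n/2$. If $\F$ is a nontrivial intersecting family of $k$-subsets
of $[n]$, then
\[
d_{2k+1}(\F)\leq\binom{n-2}{k-2}-\binom{n-k-2}{k-2}.
\]
In particular, the same bound holds for $\delta(\F)$.
\end{thm}

Theorem~\ref{thm:HM} follows by deleting one point at a time, as we explain in
the discussion. In the last section we show that for $k\geq4$, equality in
Theorem~\ref{thm:Main} occurs only inside a Hilton--Milner family. There we
also find the sharp bound for all other nontrivial families
(Theorem~\ref{thm:Second}).

The main tool is a stability theorem for $n=2k+1$. The \emph{diversity}
$\gamma(\F)=|\F|-d_1(\F)$ is the least number of members that avoid a single
point, so $\F$ is nontrivial exactly when $\gamma(\F)\geq1$.

\begin{thm}\label{thm:Technical}
Let $k\geq3$, and put $N=\binom{2k}{k-1}$ and $K=\frac1k\binom{2k-2}{k-1}$.
Let $0\leq e<K$ and $u\geq0$. If $\G$ is an intersecting family of $k$-subsets
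of $[2k+1]$ with $\delta(\G)\geq\binom{2k-1}{k-2}-e$ and $|\G|\leq N-u$, then
$u\leq4e$ and
\[
\gamma(\G)\leq R(u):=\frac{(k+1)(N-u)(4e-u)}{4\bigl((2k-1)K+(2k+1)e-ku\bigr)}
\leq2ke.
\]
\end{thm}

By the Erd\H{o}s--Ko--Rado Theorem \cite{EKR} we have $|\G|\leq N$, so one may
always take $u=0$.

Both the bound and the index in Theorem~\ref{thm:Main} are best possible for
every $n$ and $k$. The bound is attained by the \emph{Hilton--Milner family},
which consists of a $k$-set $B$ and all $k$-sets that meet $B$ and contain a
fixed point $z\notin B$. For the index, take $k$-sets $B,B'$ avoiding $z$ with
$|B\cap B'|=1$, and add all $k$-sets through $z$ that meet both. Each of the
$2k$ points of $B\cup B'\cup\{z\}$ then has degree above the bound.

Frankl, Han, Huang and Zhao \cite{FHHZ} proved the bound on $\delta(\F)$ for
$k=3$, for $k\in\{4,5\}$ with $n\geq30k^2$, and for $k\geq6$ with $n\geq4k^2$.
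They asked whether it holds for all $n\geq2k+1$. Kupavskii \cite{Kup} proved it
for $n\geq2k+5$ and $k\geq30$, with some trade-off possible between the two
conditions. His proof uses the refinements of Theorem~\ref{thm:HM} due to
Frankl \cite{FranklDeg} and to Kupavskii and Zakharov \cite{KZ}. He expected
that method to fail for $n\leq2k+2$, and asked whether there is a counterexample
at $n=2k+1$ \cite[Problem 1]{Kup}. Theorem~\ref{thm:Main} answers both
questions. For intersecting families that may be trivial, Huang and Zhao
\cite{HZ} showed that $\delta(\F)\leq\binom{n-2}{k-2}$ when $n>2k$. Huang and
Rao \cite{HR} recently extended this to $d_{2k+1}(\F)$, as conjectured by Frankl
and Wang \cite{FW}. Our proof builds on the eigenvalue method of \cite{HZ} and
on the reduction to $2k+1$ points in \cite{HR}.

\subsection*{Shifting and shadows}

The operation $\shift_{i\leftarrow j}$ replaces each $F\in\F$ having $j\in F$
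and $i\notin F$ by $(F\setminus\{j\})\cup\{i\}$, unless that set is already in
$\F$. It preserves the size of $\F$ and the intersecting property
\cite{FranklShift}. If it changes $\F$, then it raises the degree of $i$, lowers
that of $j$, and fixes all other degrees.

The \emph{link} of $x$ is $\F(x)=\{F\setminus\{x\}:x\in F\in\F\}$. The
\emph{shadow} $\partial\TT$ of a family $\TT$ of $j$-sets is the family of
$(j-1)$-sets lying in some member of $\TT$. Let $s_j(m)$ be the least possible
value of $|\partial\TT|$ when $|\TT|=m$; it is nondecreasing in $m$. The
Kruskal--Katona Theorem \cite{Kat,Kru} says that the first $m$ sets in colex
order attain $s_j(m)$. We need the following values.
\[
\begin{array}{c|ccccccccccccccc}
m&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
s_3(m)&3&5&6&6&8&9&9&10\\
s_4(m)&4&7&9&10&10&13&15&16&16&18&19&19&20&20&20
\end{array}
\]
We also use the complementary form of the theorem. For $t\leq\ell$, among all
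families of a given number of $t$-subsets of $[n]$, an initial segment in lex
order has the fewest $\ell$-element supersets, and these supersets again form
an initial segment in lex order.

Lov\'asz's version \cite[Problem 13.31]{Lov} says that if $m=\binom yj$ for a
real $y\geq j$, then $s_j(m)\geq\binom y{j-1}$. The function
\[
f_j(y)=\binom y{j-1}-\binom yj=\binom y{j-1}\frac{2j-1-y}{j}
\]
is a product of positive linear factors on $[j,2j-2]$, and so is log-concave
there. Hence, for $j\leq a\leq b\leq2j-2$,
\begin{equation}\label{eq:Lovasz}
s_j(m)-m\geq\min\{f_j(a),f_j(b)\}\qquad\text{if }\binom aj\leq m\leq\binom bj.
\end{equation}

Call two $j$-sets \emph{adjacent} if they share $j-1$ points. If $\TT$ has
$m\geq2$ members and $p$ nonadjacent pairs, then inclusion-exclusion gives
\begin{equation}\label{eq:Pairs}
|\partial\TT|\geq jm-\binom m2+p.
\end{equation}
Moreover, if $|\partial\TT|=jm-\binom m2$, then all members of $\TT$ lie in one
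$(j+1)$-set. Indeed, in that case any two members are adjacent and no three
share a $(j-1)$-set, which forces every member into the union of the first two.

\subsection*{Proof of Theorem~\ref{thm:Technical}}

We bound the variance of the degrees from both sides.

\begin{proof}
Let $n=2k+1$. Write $a=k|\G|/n$ for the average degree, and put
$V=\frac1n\sum_x(\deg_{\G}(x)-a)^2$. Note that $(k+1)N=2k(2k-1)K$. Set
\[
b=\frac{k-2}{2k-1}N=\binom{2k-1}{k-2}-K,\qquad \delta_0=\binom{2k-1}{k-2}-e,
\]
so that $a\geq\delta_0>b$.

The Kneser graph, in which two $k$-subsets of $[2k+1]$ are joined when they are
disjoint, has eigenspaces $E_0,\dots,E_k$ with eigenvalues $(-1)^i(k+1-i)$. The
space $E_0$ consists of the constant functions, and $E_1$ of the functions
$g_w(F)=\sum_{x\in F}w_x$ with $\sum_xw_x=0$; see \cite{GM,HZ}. Let $\chi_i$ be
the projection to $E_i$ of the indicator function $\chi$ of $\G$. We have
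$\|g_w\|^2=\binom{2k-1}{k-1}\sum_xw_x^2$ and
$\langle\chi,g_w\rangle=\sum_xw_x(\deg_{\G}(x)-a)$. Thus
\[
\|\chi_0\|^2=\frac{|\G|^2}{\binom nk}=\frac{|\G|a}{N},\qquad
\|\chi_1\|^2=\frac{nV}{\binom{2k-1}{k-1}}=\frac{2knV}{(k+1)N}.
\]
The family $\G$ spans no edge, and the eigenvalues on $E_2,\dots,E_k$ are at
least $-(k-2)$. Therefore
\[
0\geq(k+1)\|\chi_0\|^2-k\|\chi_1\|^2
-(k-2)\bigl(|\G|-\|\chi_0\|^2-\|\chi_1\|^2\bigr).
\]
This says that $2\|\chi_1\|^2\geq(2k-1)|\G|(a-b)/N$, or equivalently that
\begin{equation}\label{eq:Variance}
V\geq\frac{(2k-1)(k+1)}{4k^2}\,a(a-b).
\end{equation}
In particular, $V>0$.

Let $\Delta=d_1(\G)$. Averaging
$(\Delta-\deg_{\G}(x))(\deg_{\G}(x)-\delta_0)\geq0$ over $x$ gives the
Bhatia--Davis inequality $V\leq(\Delta-a)(a-\delta_0)$ \cite{BD}. It follows that
$a>\delta_0$, and that
\[
\gamma(\G)=\frac{(k+1)a}{k}-(\Delta-a)
\leq\frac{(k+1)a}{k}\left(1-\frac{2k-1}{4k}\cdot\frac{a-b}{a-\delta_0}\right).
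\]
Put $v=N-|\G|\geq u$ and $M=(2k-1)K+(2k+1)e$. Then
\[
na=k(N-v),\qquad n(a-b)=k(4K-v),\qquad n(a-\delta_0)=M-kv>0.
\]
Substituting gives $\gamma(\G)\leq R(v)$, and so $v\leq4e$. Since $M>4ke$, the
functions $(4e-t)/(M-kt)$ and $N-t$ are nonnegative and decreasing on $[0,v]$.
We conclude that $R(v)\leq R(u)\leq R(0)=(k+1)Ne/M\leq2ke$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:Main}}

With $k$ fixed, write
\[
D_1(n)=\binom{n-2}{k-2}-\binom{n-k-2}{k-2},\qquad
D_2(n)=D_1(n)-\binom{n-k-3}{k-3}.
\]
At $n=2k+1$ these equal $\binom{2k-1}{k-2}-(k-1)$ and
$\binom{2k-1}{k-2}-(2k-3)$, respectively. We use two lemmas, stated so that they
also serve in the last section. Call a family on $2k+1$ points
\emph{exceptional} if some point $z$ is avoided by exactly four members, and
every other point lies in exactly two of these four.

\begin{lem}\label{lem:Base}
Let $\G$ be an intersecting family of $k$-subsets of $[2k+1]$.
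\begin{enumerate}
\item[(a)] If $k\geq3$ and $\gamma(\G)\geq1$, then $\delta(\G)\leq D_1(2k+1)$.
\item[(b)] If $k\geq4$ and $\gamma(\G)\geq2$, then either
$\delta(\G)\leq D_2(2k+1)$, or $\G$ is exceptional and $\delta(\G)=D_2(2k+1)+1$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:Reduction}
Let $r\in\{1,2\}$ and $r+2\leq k<n/2$. Suppose that some intersecting family of
$k$-subsets of $[n]$ has $\gamma\geq r$ and $d_{2k+1}>D_r(n)$. Then there are
such a family $\F$, a set $L$ of $2k+1$ points of degree greater than $D_r(n)$
in $\F$, and an intersecting family $\G$ of $k$-sets on the ground set $L$, with
the following properties.
\begin{enumerate}
\item[(a)] $\gamma(\G)\geq r$ and $\delta(\G)>D_r(2k+1)$.
\item[(b)] If $z\in L$ is avoided by at most $k$ members of $\G$, then $\F$ and
$\G$ have the same members avoiding $z$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
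If $k=2$, then $\F$ is a triangle, and $d_5(\F)=0$ as required. If $k\geq3$,
then Lemma~\ref{lem:Reduction} with $r=1$ turns any counterexample into a family
$\G$ that contradicts Lemma~\ref{lem:Base}(a).
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:Base}}

By Theorem~\ref{thm:Technical}, only a few members of a counterexample avoid the
point of largest degree. We count the sets that these members exclude.

\begin{proof}
Let $z=2k+1$ have largest degree, and let
\[
\CC=\{[2k]\setminus G:G\in\G,\ z\notin G\},\qquad c=|\CC|=\gamma(\G).
\]
Complementing $k$-subsets of $[2k]$ preserves the sizes of pairwise
intersections, so $\CC$ is intersecting. No set $A\cup\{z\}$ with
$A\in\partial\CC$ belongs to $\G$. Hence Theorem~\ref{thm:Technical} may be
applied with any $u$ satisfying $0\leq u\leq|\partial\CC|-c$. For the same
reason, every $y\in[2k]$ satisfies
\begin{equation}\label{eq:Degree}
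\deg_{\G}(y)\leq\binom{2k-1}{k-2}-|\partial\CC(y)|+c-|\CC(y)|,
\end{equation}
where $\partial\CC(y)$ denotes the shadow of the link. Let $x$ be a point of
largest degree $d$ in $\CC$. Averaging gives $d\geq c/2$, and $d\geq2$ if
$c\geq2$.

If $c=1$, then (a) is (\ref{eq:Degree}) at $x$. Suppose that $k=3$, that
$c\geq2$, and that (a) fails. Theorem~\ref{thm:Technical} with $e=1$ gives
$c\leq R(0)=60/17<4$. Then (\ref{eq:Degree}) gives
$\deg_{\G}(x)\leq5-3+3-2=D_1(7)$, a contradiction. For $k\geq4$ and $c\geq2$,
part (a) follows from (b).

So let $k\geq4$ and $c\geq2$, and assume that $\delta(\G)>D_2(2k+1)$.
Theorem~\ref{thm:Technical} now applies with $e=2k-4<K$, and (\ref{eq:Degree})
gives
\begin{equation}\label{eq:Link}
|\partial\CC(y)|\leq2k-4+c-|\CC(y)|\qquad\text{for all }y\in[2k].
\end{equation}
Let $m=\lceil c/2\rceil$. Since $c-d\leq m\leq d$, taking $y=x$ shows that
\begin{equation}\label{eq:Half}
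s_{k-1}(m)-m\leq2k-4.
\end{equation}

\smallskip\noindent\emph{Case 1: $c\leq4$.}
If $d\geq3$, then $|\partial\CC(x)|\geq3k-6>2k-3$, contrary to (\ref{eq:Link}).
So $d=2$. Then $|\partial\CC(x)|\geq2k-3$, which rules out $c=2$. If $c=3$, then
(\ref{eq:Link}) at a common point of two members shows that they are adjacent.
But three pairwise adjacent $k$-sets have a common point, contrary to $d=2$.

Thus $c=4$, all degrees in $\CC$ equal $2$, and $\G$ is exceptional. Each member
of $\CC$ is partitioned by its nonempty intersections with the other three, so
no two members are adjacent. Hence $|\partial\CC(x)|=2k-2$, and
(\ref{eq:Degree}) gives $\delta(\G)\leq D_2(2k+1)+1$, as claimed.

In the remaining cases $c\geq5$, so that $d\geq m\geq3$. We derive a
contradiction in each.

\smallskip\noindent\emph{Case 2: $k\geq6$.}
Theorem~\ref{thm:Technical} gives $m\leq2k(k-2)\leq\binom{k+2}3$, where the
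second inequality amounts to $k^2-9k+26\geq0$. If $m\leq k$, then
(\ref{eq:Pairs}) and concavity give
\[
s_{k-1}(m)-m\geq(k-2)m-\binom m2
\geq\min\left\{3k-9,\ \frac{k(k-3)}2\right\}\geq2k-3.
\]
If $m\geq k$, then (\ref{eq:Lovasz}) with $j=k-1$, $a=k$ and $b=k+2$ gives
\[
s_{k-1}(m)-m\geq\min\left\{\frac{k(k-3)}2,\ \frac{k-5}4\binom{k+2}3\right\}
\geq2k-3.
\]
Both contradict (\ref{eq:Half}).

\smallskip\noindent\emph{Case 3: $k=5$ and $d\geq6$.}
Here $R(u)=\frac{3(210-u)(24-u)}{2(192-5u)}$, so $c\leq R(0)<40$. If $c\geq21$,
then (\ref{eq:Lovasz}) with $j=5$, $a=7$ and $b=8$ gives
$|\partial\CC|-c\geq14$, and so $c\leq R(14)<25$. In any event $m\leq12$. The
table and (\ref{eq:Half}) now force $m\leq5$, that is, $c\leq10$. Then
(\ref{eq:Link}) gives $|\partial\CC(x)|\leq10<s_4(6)$, which is impossible.

\smallskip\noindent\emph{Case 4: $k=4$ and $d\geq5$.}
Here $R(u)=\frac{5(56-u)(16-u)}{4(71-4u)}$, and
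\begin{gather*}
R(0)<16,\qquad R(5)<14,\qquad R(7)<13,\\
R(9)<12,\qquad R(11)<11,\qquad R(12)<10.
\end{gather*}
By (\ref{eq:Link}) we have $c\geq s_3(d)+d-4\geq9$. For $9\leq c\leq15$ the
table allows $u=5$, so $c\leq13$. It then allows $u=7$, so $c\leq12$. The
remaining pairs $(d,c)$ are $(7,12)$, $(6,11)$, $(6,12)$, $(5,10)$ and $(5,9)$.
For the first four we use
\begin{equation}\label{eq:Count}
3|\partial\CC|=\sum_{y\in[8]}|\partial\CC(y)|,\qquad
4c=\sum_{y\in[8]}|\CC(y)|.
\end{equation}
\begin{itemize}
\item Let $d=7$. Since $s_3(t)\geq9t/7$ for $t\leq7$, we get
$|\partial\CC|\geq21$, and so $c\leq R(9)<12$.
\item Let $d=6$. Since $s_3(t)\geq3t/2$ for $t\leq6$, we get
$|\partial\CC|\geq2c\geq c+11$, and so $c\leq R(11)<11$.
\item Let $(d,c)=(5,10)$. All degrees equal $5$, so $3|\partial\CC|\geq64$. Thus
$|\partial\CC|\geq22$, and $c\leq R(12)<10$.
\end{itemize}

This leaves $(d,c)=(5,9)$, where $\CC(x)$ consists of five triples and
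$\partial\CC(x)$ is a graph with eight edges. We ignore isolated vertices. If
the graph had minimum degree at least $3$, then it would be $K_5$ less two
disjoint edges, which has only four triangles. So some vertex has degree $2$,
and lies in exactly one triple. The other four triples use only the other six
edges. By the remark after (\ref{eq:Pairs}), they are the triples of a $4$-set
$Y$, and the fifth triple has two points in $Y$. Each of the four members of
$\CC$ that avoid $x$ meets every triple of $Y$, and so has at least two points
in $Y$. The degrees in $\CC$ of the points of $Y$ therefore sum to at least
$12+2+8>4d$, a contradiction.

\smallskip\noindent\emph{Case 5: $k\in\{4,5\}$ and $3\leq d\leq k$.}
Put $q=(k-1)d-\binom d2$. By (\ref{eq:Pairs}) and (\ref{eq:Link}),
\begin{equation}\label{eq:Small}
q\leq|\partial\CC(x)|\leq2k-4+c-d.
\end{equation}

Suppose first that $c=2d$, so that all degrees in $\CC$ equal $d$. The sizes of
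the intersections of one member with the others then sum to $k(d-1)$. No member
is adjacent to $d-1$ others, since the sum would then be at least
$(k-1)(d-1)+d$. So every link has at least $d/2$ nonadjacent pairs, and
\[
q+d/2\leq|\partial\CC(y)|\leq2k-4+d\qquad\text{for all }y.
\]
Of the five pairs $(k,d)$, this allows only $(4,4)$, with $|\partial\CC(y)|=8$
for all $y$. But then (\ref{eq:Count}) gives $3|\partial\CC|=64$, which is
absurd.

Thus $c<2d$, and (\ref{eq:Small}) leaves
\[
(k,d,c)\in\{(5,5,9),\ (4,3,5),\ (4,4,6),\ (4,4,7)\}.
\]
In each of these we have $|\partial\CC(x)|=q$. For the first three this is
(\ref{eq:Small}). For the last, a shadow with seven edges would have a vertex of
degree $2$, and deleting it would leave three triples on at most five edges,
although $s_3(3)=6$.

By the remark after (\ref{eq:Pairs}), the members through $x$ are
$X\setminus\{y_1\},\dots,X\setminus\{y_d\}$ for some $(k+1)$-set $X$. As $d$ is
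the largest degree, each $y_i$ lies in at most one further member, and the other
points of $X$ lie in none. Each further member meets every $X\setminus\{y_i\}$,
and so contains at least two of the $y_i$. Hence $2(c-d)\leq d$. This leaves
only $(4,4,6)$, where $y_1$ must lie in a member having exactly two points in
$X$. Then $|\CC(y_1)|=4$ and $|\partial\CC(y_1)|=6+3$, contrary to
(\ref{eq:Link}).
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:Reduction}}

As in \cite{HR}, we shift towards the points of large degree and then restrict
to those points. A shift may lower the diversity, so some shifts are not
available to us. We show that all such shifts have the same target.

\begin{proof}
Pascal's identity gives $D_1(n)=\sum_{t=3}^{k+2}\binom{n-t}{k-3}$, and hence
$D_2(n)\geq\sum_{t=3}^{k+1}\binom{n-t}{k-3}$. As $\binom{n-5}{k-3}\geq4$ when
$k\geq4$, we have
\begin{equation}\label{eq:Threshold}
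D_r(n)\geq\binom{n-3}{k-3}+\binom{n-4}{k-3}+4(r-1).
\end{equation}

Consider the pairs $(\F,L)$ in which $\F$ is intersecting with
$\gamma(\F)\geq r$, and $L$ consists of $2k+1$ points of degree greater than
$D_r(n)$. Choose a pair that maximizes $\sum_{x\in L}\deg_{\F}(x)$. Then
$\deg_{\F}(j)\leq\deg_{\F}(x)$ whenever $j\notin L$ and $x\in L$.

Call $(i,j)$ \emph{blocked} if $i\in L$, $j\notin L$ and
$\shift_{i\leftarrow j}\F\neq\F$. In this situation the shifted family has
diversity less than $r$, by maximality. Only the degree of $i$ has risen, so at
most $r-1$ members of $\shift_{i\leftarrow j}\F$ avoid $i$. In particular, at
most $r-1$ members of $\F$ avoid both $i$ and $j$.

Suppose that $(i,j)$ and $(i',j')$ are blocked, with $i\neq i'$. If $j\neq j'$,
then all but at most $2(r-1)$ members of $\shift_{i\leftarrow j}\F$ contain $i$
and meet $\{i',j'\}$. A point $x\in L\setminus\{i,i'\}$ has the same degree
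before and after the shift, so
\[
\deg_{\F}(x)\leq\binom{n-3}{k-3}+\binom{n-4}{k-3}+2(r-1).
\]
By (\ref{eq:Threshold}), this contradicts $x\in L$. If $j=j'$, then all but at
most $2(r-1)$ of the members of $\F$ that avoid $j$ contain both $i$ and $i'$.
A member through $j$ contains at most $k-1$ of the $2k-1$ points of
$L\setminus\{i,i'\}$, so one such point $x$ lies in at most half of the members
through $j$. Thus
\[
\deg_{\F}(x)\leq\tfrac12\deg_{\F}(j)+\binom{n-4}{k-3}+2(r-1).
\]
As $\deg_{\F}(j)\leq\deg_{\F}(x)$, we get
$\deg_{\F}(x)\leq2\binom{n-4}{k-3}+4(r-1)\leq D_r(n)$, again a contradiction.

There is therefore a $2k$-set $L'\subset L$ such that $\F$ is fixed by
$\shift_{i\leftarrow j}$ for all $i\in L'$ and $j\notin L$. We claim that
$F\cap F'\cap L\neq\emptyset$ for all $F,F'\in\F$. If not, take a counterexample
with $|F\cap F'|$ least, and choose $j\in F\cap F'$. Since $|F\cup F'|<2k$, there
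is some $i\in L'\setminus(F\cup F')$. Now $(F\setminus\{j\})\cup\{i\}$ and $F'$
form a smaller counterexample.

Let $\G$ consist of the $k$-subsets of $L$ that contain $F\cap L$ for some
$F\in\F$. By the claim, $\G$ is intersecting. If a member $F$ avoids $z\in L$ and
is not contained in $L$, then $F\cap L$ lies in at least $k+1$ of the $k$-subsets
of $L\setminus\{z\}$. If there is no such member, then $\F$ and $\G$ have the
same members avoiding $z$. This proves (b), and hence also $\gamma(\G)\geq r$.

Finally, suppose that $\deg_{\G}(x)\leq D_r(2k+1)$ for some $x\in L$. Relabel so
that $x=n$ and $L\setminus\{x\}=[2k]$. Let $\PP$ consist of the subsets of
$[n-1]$ that contain $1$, and that either meet $\{2,\dots,k\}$ or contain
$\{k+1,\dots,k+r\}$. Whether $S\in\PP$ depends only on $S\cap[2k]$. The number of
$(k-1)$-sets in $\PP$ is
\[
\binom{n-2}{k-2}-\binom{n-k-1}{k-2}+\binom{n-k-1-r}{k-2-r}=D_r(n).
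\]
For $0\leq t\leq k-1$, let $\PP_t$ consist of the $t$-subsets of $[2k]$ in
$\PP$. Each $\PP_t$ is an initial segment in lex order, and
$|\PP_{k-1}|=D_r(2k+1)$. Let $\TT_t$ consist of the $t$-sets of the form
$F\cap[2k]$ with $x\in F\in\F$.

We claim that $|\TT_t|\leq|\PP_t|$. Otherwise, the first $|\TT_t|$ of the
$t$-subsets of $[2k]$ in lex order include a set $S\notin\PP$. This $S$ is
disjoint from $\{1\}$, or from $\{2,\dots,k\}\cup\{y\}$ for some $k<y\leq k+r$.
So $S$ extends to a $(k-1)$-subset of $[2k]$ outside $\PP$. The $(k-1)$-element
supersets of that initial segment thus form an initial segment longer than
$\PP_{k-1}$. By Kruskal--Katona, more than $|\PP_{k-1}|$ of the $(k-1)$-subsets
of $[2k]$ contain a member of $\TT_t$. All of these lie in $\G(x)$, contrary to
the choice of $x$. This proves the claim, and so
\[
\deg_{\F}(x)\leq\sum_{t=0}^{k-1}|\PP_t|\binom{n-2k-1}{k-1-t}=D_r(n).
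\]
That contradicts $x\in L$, and (a) follows.
\end{proof}

\subsection*{Discussion}

We have not used Theorem~\ref{thm:HM}, and we can now recover it by induction on
$n$. For $n=2k$, pair each set with its complement. For $n>2k$, enlarge $\F$ to a
maximal intersecting family, and use Theorem~\ref{thm:Main} to find a point $x$
of degree at most $D_1(n)$. If the members avoiding $x$ had a common point $y$,
then $\F$ would contain all $\binom{n-2}{k-2}>D_1(n)$ of the $k$-sets through $x$
and $y$. So these members form a nontrivial family on $n-1$ points, and
\[
|\F|\leq\binom{n-2}{k-1}-\binom{n-k-2}{k-1}+1+D_1(n)
=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1.
\]
The cross-intersecting inequality of \cite[Theorem 2]{BW} follows in turn, on
adding one new point to each of its $(k-1)$-sets.

Inequality (\ref{eq:Variance}) comes from the eigenvalue computation of Huang
and Zhao \cite{HZ}. For regular families it reduces to the bound of Ihringer and
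Kupavskii \cite{IK} at $n=2k+1$. Our use for it is to force one degree to be very
large, and so to exclude families of large diversity. These are the families
that Kupavskii identified in \cite{Kup} as the main difficulty for $n$ near $2k$.

In Lemma~\ref{lem:Reduction}, the family $\G$ and the level-by-level use of
Kruskal--Katona are adapted from Huang and Rao \cite{HR}. The idea of stopping
short of a shift that would make a family trivial goes back to Frankl and
F\"uredi \cite{FF}. It also appears in \cite{BW}, and in the shift-resistant
pairs of \cite{FW2}. The new step is the control of blocked pairs, which lets us
keep the diversity and $2k+1$ large degrees at the same time.

We do not treat the degrees of sets of two or more points, for which see
\cite{Kup}.

\subsection*{Uniqueness and the next bound}

A nontrivial intersecting family lies in a Hilton--Milner family exactly when
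its diversity is $1$. The largest families with diversity at least $2$ were
determined by Han and Kohayakawa \cite{HK}; for $k\geq4$ their size bound is
implicit in \cite{HM}. We prove the corresponding degree theorem.

\begin{thm}\label{thm:Second}
Let $4\leq k<n/2$, and let $\F$ be a nontrivial intersecting family of
$k$-subsets of $[n]$ that is not contained in a Hilton--Milner family. Then
\[
d_{2k+1}(\F)\leq\binom{n-2}{k-2}-\binom{n-k-2}{k-2}-\binom{n-k-3}{k-3}
+\begin{cases}1&\text{if }n=2k+1,\\0&\text{if }n\geq2k+2.\end{cases}
\]
The bound is attained for all such $n$ and $k$, even by $\delta(\F)$.
\end{thm}

Since $\binom{n-k-3}{k-3}\geq k-2\geq2$, it follows that for $k\geq4$ every
family attaining equality in Theorem~\ref{thm:Main} lies in a Hilton--Milner
family. The Fano plane shows that this fails for $k=3$.

\begin{proof}
For $n=2k+1$ the bound is Lemma~\ref{lem:Base}(b). Suppose that it fails for some
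$n\geq2k+2$, and take $\F$, $L$ and $\G$ from Lemma~\ref{lem:Reduction} with
$r=2$. By Lemma~\ref{lem:Base}(b), the family $\G$ is exceptional at some point
$z$. As $4\leq k$, the members of $\F$ avoiding $z$ are exactly the four members
of $\G$ avoiding $z$.

A point $x\in L\setminus\{z\}$ lies in two of these four sets. Let $B$ and $B'$
be the other two. Since $B$ is partitioned by its nonempty intersections with
the other three sets, we have $|B\cup B'|\geq k+2$. Every member of $\F$ through
$x$ and $z$ meets both $B$ and $B'$, so
\begin{align*}
\deg_{\F}(x)&\leq2+\binom{n-2}{k-2}-2\binom{n-k-2}{k-2}+\binom{n-k-4}{k-2}\\
&=D_2(n)+2-\binom{n-k-4}{k-3}.
\end{align*}
The last binomial coefficient is at least $k-2\geq2$. Thus
$\deg_{\F}(x)\leq D_2(n)$, contrary to $x\in L$.

For sharpness when $n\geq2k+2$, use the family of \cite{HK}: two adjacent
$k$-sets $B,B'$ avoiding $z$, together with all $k$-sets through $z$ that meet
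both. It has diversity $2$. The points outside $B\cup B'\cup\{z\}$ have degree
$D_2(n)$, and the other points have larger degree.

For $n=2k+1$, partition $[2k]$ into six blocks $X_{ij}$ indexed by the
$2$-subsets of $[4]$. Let $X_{12}$ and $X_{34}$ have size $k-2$, and let the other
blocks be singletons. Take the four $k$-sets $B_i=\bigcup_{j\neq i}X_{ij}$,
together with all $k$-sets through $z=2k+1$ that meet every $B_i$. This family is
intersecting, and no two of the $B_i$ are adjacent. Each point of $[2k]$
therefore has degree
\[
2+\binom{2k-1}{k-2}-2(k-1)=D_2(2k+1)+1.
\]
The point $z$ has the larger degree $\binom{2k}{k-1}-4k$, so the diversity is $4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
Rajendra Bhatia and Chandler Davis, \emph{A better bound on the variance},
Amer. Math. Monthly \textbf{107} (2000), 353--357.

\bibitem{BW}
Denys Bulavka and Russ Woodroofe, \emph{A short proof of the Hilton-Milner
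Theorem}, 2024, arXiv:2411.02513.

\bibitem{EKR}
Paul Erd\H{o}s, Chao Ko, and Richard Rado, \emph{Intersection theorems for
systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961),
313--320.

\bibitem{FranklDeg}
Peter Frankl, \emph{Erd\H{o}s--Ko--Rado theorem with conditions on the maximal
degree}, J. Combin. Theory Ser. A \textbf{46} (1987), 252--263.

\bibitem{FranklShift}
Peter Frankl, \emph{The shifting technique in extremal set theory}, Surveys in
combinatorics 1987, London Math. Soc. Lecture Note Ser., vol. 123, Cambridge
Univ. Press, 1987, pp.~81--110.

\bibitem{FF}
Peter Frankl and Zolt\'an F\"uredi, \emph{Nontrivial intersecting families},
J. Combin. Theory Ser. A \textbf{41} (1986), 150--153.

\bibitem{FHHZ}
Peter Frankl, Jie Han, Hao Huang, and Yi Zhao, \emph{A degree version of the
Hilton--Milner theorem}, J. Combin. Theory Ser. A \textbf{155} (2018), 493--502,
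arXiv:1703.03896.

\bibitem{FW}
Peter Frankl and Jian Wang, \emph{On the largest degrees in intersecting
hypergraphs}, 2025, arXiv:2511.15508.

\bibitem{FW2}
Peter Frankl and Jian Wang, \emph{A product version of the Hilton-Milner
Theorem II}, 2026, arXiv:2605.09246.

\bibitem{GM}
Chris Godsil and Karen Meagher, \emph{Erd\H{o}s--Ko--Rado theorems: algebraic
approaches}, Cambridge Univ. Press, 2016.

\bibitem{HK}
Jie Han and Yoshiharu Kohayakawa, \emph{The maximum size of a non-trivial
intersecting uniform family that is not a subfamily of the Hilton--Milner
family}, Proc. Amer. Math. Soc. \textbf{145} (2017), 73--87.

\bibitem{HM}
A.~J.~W. Hilton and E.~C. Milner, \emph{Some intersection theorems for systems
of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{18} (1967), 369--384.

\bibitem{HR}
Hao Huang and Rui Rao, \emph{On the $\ell$-th largest degree of an intersecting
family}, 2026, arXiv:2602.01692.

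\bibitem{HZ}
Hao Huang and Yi Zhao, \emph{Degree versions of the Erd\H{o}s--Ko--Rado theorem
and Erd\H{o}s hypergraph matching conjecture}, J. Combin. Theory Ser. A
\textbf{150} (2017), 233--247.

\bibitem{IK}
Ferdinand Ihringer and Andrey Kupavskii, \emph{Regular intersecting families},
Discrete Appl. Math. \textbf{270} (2019), 142--152.

\bibitem{Kat}
Gyula O.~H. Katona, \emph{A theorem of finite sets}, Theory of graphs (Tihany,
1966), Academic Press, 1968, pp.~187--207.

\bibitem{Kru}
Joseph B. Kruskal, \emph{The number of simplices in a complex}, Mathematical
optimization techniques, Univ. California Press, 1963, pp.~251--278.

\bibitem{Kup}
Andrey Kupavskii, \emph{Degree versions of theorems on intersecting families via
stability}, J. Combin. Theory Ser. A \textbf{168} (2019), 272--287,
arXiv:1810.00915.

\bibitem{KZ}
Andrey Kupavskii and Dmitriy Zakharov, \emph{Regular bipartite graphs and
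intersecting families}, J. Combin. Theory Ser. A \textbf{155} (2018), 180--189.

\bibitem{Lov}
L\'aszl\'o Lov\'asz, \emph{Combinatorial problems and exercises},
North-Holland, 1979.

\end{thebibliography}

\end{document}
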